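# Convergence of higher-order geodesic deviations and orbital precession in a Kerr–Newman space-time

Claude

*Autonomous unpublished manuscript*

## Abstract

The geodesic deviation method of Kerner et al. builds an eccentric orbit from a circular one as a power series in the eccentricity, with no weak-field expansion. In the Kerr–Newman space-time it has been carried to second order, for eccentricities assumed to be small. We treat all orders, for every Kerr–Newman black hole and every stable circular equatorial orbit. At fixed semi-latus rectum, the series for the precession converges for every bound orbit of the family. For the radial motion we obtain the exact radius of convergence from one explicit function. This radius is the relativistic form of the Laplace limit $0.6627\ldots$ of celestial mechanics. In weak fields it exceeds Laplace's value, and its expansion contains a logarithm whose coefficient depends on the charge. Near the innermost stable circular orbit of a non-extremal black hole it coincides with the separatrix.

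## 1 Introduction

Planetary motion has been expanded in powers of the eccentricity $e$ since the eighteenth century. Laplace found that the expansion can fail for perfectly regular ellipses. The series for Kepler motion converges for all times in the largest disc about $e=0$ on which

$$K_0(e)=\frac{e\,\exp\sqrt{1-e^2}}{1+\sqrt{1-e^2}}\tag{1}$$

has modulus less than one [1]. The radius of this disc is the Laplace limit, $e_K=0.6627\ldots$

The corresponding expansion in general relativity is the method of higher-order geodesic deviations. Kerner, van Holten and Colistete [2] developed it for the Schwarzschild field, and it was applied to the Kerr field in [3]. Koekoek and van Holten [4] refined the treatment of resonant terms and compared second-order orbits with numerical ones; see also [5]. Heydari-Fard, Heydari-Fard and Sepangi [6] extended the method to the Kerr–Newman field. They obtained the precession at zero eccentricity and the trajectory to second order.

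Kerr–Newman geodesics and their precession are also known in closed form [7, 8]. For the precession, Walters [9] gave a Schwarzschild series valid up to the separatrix. Katsumata et al. [10] extended it to the Kerr field, with coefficients that themselves depend on $e$, and general expansions are given in [11]. These results do not determine where the series for the motion in time converges. Henry and Heffernan [12] recently raised the analogous question for post-Newtonian binaries and left it open. To our knowledge it has not been answered even for Schwarzschild geodesics.

Here we answer it for all Kerr–Newman black holes. The main result, equations (19) and (20), replaces (1) by a function determined by the complex proper time needed to reach the curvature singularity. A related mechanism governs the convergence of quasinormal-mode sums [13]. The difficulty is that infinitely many complex paths lead to the singularity, and one must show which of them limit the series. For this we use the flat geometry of quadratic differentials [14, 15].

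Section 2 defines the series, and section 3 describes the orbits. Section 4 treats the deviations of all orders and the precession. The radius of convergence is derived in section 5, its limiting cases are studied in section 6, and section 7 contains the conclusions. The estimates for complex eccentricity are proved in the Appendix.

## 2 Geodesic deviation method

Let $x^\mu(\tau,e)$ be a family of timelike geodesics with proper time $\tau$, circular at $e=0$. Differentiating the geodesic equation $k$ times with respect to $e$ at $e=0$ gives the deviation equation of order $k$. Secular terms are removed by Poincaré's method [2–4]: one expands at fixed mean anomaly $\ell=\omega(e)\tau$, where $\omega(e)$ is the radial frequency. Thus

$$r(\ell,e)=\sum_{k=0}^\infty e^k\rho_k(\ell),\tag{2}$$

with periodic coefficients $\rho_k$.

A homogeneous solution can be added at each order, which amounts to choosing the family. We use the standard orbital elements of Darwin [16]. The turning points are

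$$r_1=\frac{p}{1-e},\qquad r_2=\frac{p}{1+e},$$

the semi-latus rectum $p$ equals the radius of the circular orbit, and $\ell=0$ at periastron. The radius of convergence $e_L$ is defined by

$$\frac1{e_L}=\limsup_{k\to\infty}\Big(\max_{\ell\in\mathbb R}|\rho_k(\ell)|\Big)^{1/k}.\tag{3}$$

The series converges uniformly in time for $|e|<e_L$, and its terms are unbounded for $|e|>e_L$.

## 3 Circular and nearby orbits in the Kerr–Newman metric

We set $G=c=1$ and take $a^2+Q^2\le M^2$, with horizons at $r_\pm$. Let $E$ and $L$ be the energy and angular momentum per unit mass of a neutral particle in the equatorial plane. We choose the orientation so that $\lambda=L-aE>0$; counter-rotating orbits then have $a<0$. Define

$$m=\frac Mp,\quad \alpha=\frac ap,\quad q=\frac{Q^2}{p^2},\quad n=m-q,\quad H=\frac{pE}{\lambda},\quad Y=\frac{p^2}{\lambda^2},\quad u=1+y=\frac pr .$$

The first integrals of the motion [7] are

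$$\dot r^2=\frac{\lambda^2}{p^2}\Big[(H-\alpha u^2)^2-D(u)(Y+u^2)\Big],\qquad
\dot\varphi=\frac{\lambda u^2}{p^2}\Big[1+\frac{\alpha(H-\alpha u^2)}{D(u)}\Big],\tag{4}$$

where $D(u)=1-2mu+(\alpha^2+q)u^2$. The horizons lie at $y_\pm=p/r_\pm-1$. We assume $p>r_+$, which implies $n>\alpha^2$.

Since the turning points are $y=\pm e$, we can write

$$\dot r^2=\frac{\lambda^2}{p^2}(e^2-y^2)J(y),\qquad J(y)=A-2(m-2q)y+qy^2.\tag{5}$$

With $z=e^2$, comparison of coefficients gives

$$A=mY-3m+4q+nz,\qquad (n-\alpha^2)Y=2\alpha H+1-4n+(1-z)(n-q),\tag{6}$$

together with $H^2=Y(1-m+mz)+n(1-z)^2$. Eliminating $Y$ leaves a quadratic equation. Its root for our orientation is

$$H=\frac{\alpha(1-m+mz)+\sqrt{n\,D(1+e)D(1-e)}}{n-\alpha^2}.\tag{7}$$

Hence $H$, $Y$ and $A$ are holomorphic for $|e|<y_+$. The circular orbit is stable when

$$A_0\equiv A|_{e=0}=\frac{mD(1)}{(\sqrt n-\alpha)^2}-4n>0,\tag{8}$$

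which we assume throughout.

Let $y_3,y_4$ be the roots of $J$, and $r_3,r_4$ the corresponding radii. For $Q=0$ we set $y_4=\infty$ and $r_4=0$. For $0\le e<y_+$ the Appendix shows that $y_3\le y_+\le y_-\le y_4$, so (8) means that $y_3>0$ at $e=0$.

The family of bound orbits ends at the first $e$ for which $y_3=e$ (the separatrix) or $e=1$. We call this value $e_b$. In the Schwarzschild field, $e_b=\min\{1,(p-6M)/2M\}$.

Putting $y=e\cos\chi$ in (5) gives the relativistic Kepler equation

$$\ell=\frac\pi T\int_0^\chi\frac{d\chi'}{u^2\sqrt J},\qquad T=\int_0^\pi\frac{d\chi}{u^2\sqrt J},\qquad \omega=\frac{\pi\lambda}{p^2T}.\tag{9}$$

Equivalently,

$$\Big(\frac{dr}{d\ell}\Big)^2=\frac{p^2T^2}{\pi^2}(e^2-y^2)J(y).\tag{10}$$

Convergence depends on complex values of $e$, for which $y_3$ and $y_4$ are in general complex too. The Appendix proves that, for all complex $|e|<e_b$,

$$J(y)\ne0\ \text{ on the segment }[-e,e],\qquad J(-1)\neq0,\qquad Y\ne0,\qquad T\ne0.\tag{11}$$

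## 4 Deviations of all orders and the orbital precession

Write (9) as $\ell=\chi+g(\chi)$ and let $F(\ell)=p/(1+e\cos\ell)$. Lagrange's inversion formula gives every order of (2):

$$r=F(\ell)+\sum_{k=1}^\infty\frac{(-1)^k}{k!}\frac{d^{k-1}}{d\ell^{k-1}}\big[g(\ell)^kF'(\ell)\big].\tag{12}$$

Since $g=O(e)$, each $\rho_k$ receives finitely many contributions. The coefficient of $e^k$ in $g$ and in $F$ is a trigonometric polynomial of degree at most $k$, so the same is true of $\rho_k$. The first terms are

$$\frac rp=1-e\cos\ell+\frac{e^2}2\big[3-w-(1-w)\cos2\ell\big]+O(e^3),\qquad w=\frac{m-2q}{A_0}.$$

The coefficient of $\cos2\ell$ agrees with the Appendix of [6]. The constant term depends on the choice of family.

From (4) and (5), the precession per radial period is

$$\Delta\varphi=2\int_0^\pi\Big[1+\frac{\alpha(H-\alpha u^2)}{D(u)}\Big]\frac{d\chi}{\sqrt J}-2\pi.\tag{13}$$

For $|e|<e_b$ we have $|y|<y_+$, so $D\neq0$. By (11), the integrand is then holomorphic in $e$, and so are $\lambda=p/\sqrt Y$, $E=H/\sqrt Y$ and $\omega$. Therefore **the Taylor series in $e$ of $\Delta\varphi$, $\omega$, $E$ and $L$ converge for every bound orbit of the family.**

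If $e_b<1$, the radius for $\Delta\varphi$ is exactly $e_b$. At the separatrix $J^{-1/2}$ is not integrable at $\chi=0$, so it suffices to examine the bracket in (13).

- For $a\ge0$ it is at least one. Indeed, $H-\alpha u^2$ is positive on the circular orbit, and by (4) it cannot vanish on a bound orbit.
- For $a<0$ the Appendix gives $p>4M$, so the bracket is regular. It is nonzero at the limiting periastron, which is a circular geodesic, because a circular geodesic with $\dot\varphi=0$ would require $r=Q^2/M$.

In both cases $\Delta\varphi$ diverges as $e\to e_b$.

## 5 Convergence of the higher-order deviations

### 5.1 Complex time to the singularity

First take $0<e<e_b$. Let $s_i=r_i/p$, and define the average

$$\langle G\rangle=\frac1\pi\int_0^\pi G\Big(s_3\cos^2\frac\xi2+s_4\sin^2\frac\xi2\Big)d\xi .$$

We also use

$$\eta=\sqrt{1-e^2},\qquad b=\frac s{1-s},\qquad \eta_b=\sqrt{1-b^2e^2}.$$

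Since $J(y)=J(-1)(1-s_3u)(1-s_4u)$, we have

$$\frac{\sqrt{J(-1)}}{u^2\sqrt{J(y)}}=\Big\langle\frac1{u^2(1-su)}\Big\rangle=\Big\langle\frac1{u^2}+\frac su+\frac{sb}{1-by}\Big\rangle.\tag{14}$$

Integration over $0\le\chi\le\pi$ gives

$$T=\frac{\pi N}{\eta^3\sqrt{J(-1)}},\qquad N=1+\eta^2\langle s\rangle+\eta^3\Big\langle\frac{sb}{\eta_b}\Big\rangle.\tag{15}$$

The singularity $r=0$ is reached as $\chi\to i\infty$, on either side of the branch points $y_3,y_4$. With $\Lambda=\ln[(1+\eta)/e]$ and $y=e\cosh\xi\mp i0$, the required integrals are

$$\int_0^\infty\frac{d\xi}{u}=\frac\Lambda\eta,\qquad
\int_0^\infty\frac{d\xi}{u^2}=\frac{\Lambda-\eta}{\eta^3},\qquad
\int_0^\infty\frac{d\xi}{1-by}=\frac1{\eta_b}\Big(\ln\frac{1+\eta_b}{be}\mp i\pi\Big).$$

The two arrival times are therefore

$$\ell_\pm=i\sigma\pm\beta=\frac iN\Big[(1+\eta^2\langle s\rangle)\Lambda-\eta+\eta^3\Big\langle\frac{sb}{\eta_b}\Big(\ln\frac{1+\eta_b}{be}\mp i\pi\Big)\Big\rangle\Big].\tag{16}$$

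We shall also need

$$B=\int_{y_3}^{y_4}\frac{f\,dy}{\sqrt{-J}},\qquad C=\int_{y_4}^\infty\frac{f\,dy}{\sqrt J},\qquad f(y)=\frac1{(1+y)^2\sqrt{y^2-e^2}}.\tag{17}$$

Then $\beta=\pi B/T$, and we put $\gamma=\pi C/T$. Along the lower side of the real $y$-axis, the values of $\ell$ at $r=r_1,r_2,r_3,r_4,0$ are

$$\pi,\qquad0,\qquad i(\sigma+\gamma),\qquad i(\sigma+\gamma)+\beta,\qquad i\sigma+\beta.\tag{18}$$

These values depend only on the four radii. For any real radii $0<r_4<r_3<r_2<r_1$ we have $\gamma>0$ and $0<\beta<\pi$. We also have $\sigma>0$, because $\Lambda=\operatorname{artanh}\eta>\eta$.

Now define $K=\exp(i\ell_+)$, that is,

$$K(e)=\frac e{1+\eta}\exp\Big\{\frac\eta N-\frac{\eta^3}N\Big\langle\frac{sb}{\eta_b}\Big(\ln\frac{1+\eta_b}{1+\eta}-\ln b-i\pi\Big)\Big\rangle\Big\}.\tag{19}$$

By the Appendix, this formula with principal branches is holomorphic for $|e|<e_b$. For $r_3=r_4=0$ it reduces to (1). Our main result is that, **for every Kerr–Newman black hole and every stable circular equatorial orbit,**

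$$\boxed{\,e_L=\sup\Big\{\epsilon<e_b:\ \max_{|e|=\epsilon}|K(e)|<1\Big\}.}\tag{20}$$

To prove it, denote the right-hand side by $e_*$. For complex $e$ put

$$h(e)=\min_\pm\operatorname{Im}\ell_\pm=-\ln\max\{|K(e)|,|K(\bar e)|\}.$$

Thus $h>0$ for $0<|e|<e_*$.

### 5.2 No other singularity comes closer

We show that, for $0<|e|<e_*$, the solution $r(\ell,e)$ is holomorphic and nonzero in the strip $|\operatorname{Im}\ell|<h(e)$. We also show that it tends to zero at one of the points $\ell_\pm$ on the boundary of the strip.

Assume first that $Q\ne0$ and $a^2+Q^2<M^2$. The Appendix proves that the four radii are distinct and that

$$\frac\beta\pi\notin(-\infty,0]\cup[1,\infty),\qquad \operatorname{Re}\frac\gamma\beta>0\qquad(0<|e|<e_b).\tag{21}$$

Equation (10) has the form

$$d\ell=\frac{c\,r^2\,dr}{\sqrt{P(r)}},\qquad P(r)=\prod_{i=1}^4(r-r_i).\tag{22}$$

The metric $|d\ell|$ makes the complex $r$-plane a flat surface [14]. It has cone angle $\pi$ at each $r_i$ and $6\pi$ at $r=0$. We shall build this surface from plane pieces, one of which contains the strip.

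**The periods determine the surface locally.** This is a special case of the period coordinates of [15], and it can be checked directly. Suppose that a first-order variation of $(c,r_1,\dots,r_4)$ preserves the integrals of (22) over the four arcs $r_1r_2$, $r_2r_3$, $r_3r_4$ and $r_40$.

The first three integrals generate all periods and residues on the elliptic curve of $\sqrt P$. The variation of (22) is therefore exact. It is odd under $\sqrt P\to-\sqrt P$ and has at most double poles, so it equals $d(\Pi/\sqrt P)$ for a polynomial $\Pi$ of degree at most three.

The fourth integral gives $\Pi(0)=0$. The variation is also $O(r^2)\,dr$ at $r=0$, so $\Pi\propto r^3$. This is the variation produced by rescaling $r$. By the inverse function theorem, the four integrals are local coordinates on the differentials (22), taken modulo rescaling.

**A surface with prescribed periods.** Take any complex $\sigma,\beta,\gamma$ satisfying (21) and $\operatorname{Im}\ell_\pm>0$. Let $Z$ be the periodic broken line through

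$$\dots,\ \ell_-,\ \ell_+,\ \ell_-+2\pi,\ \ell_++2\pi,\ \dots$$

It lies in the upper half-plane. By (21), its edge vectors $2\beta$ and $2\pi-2\beta$ are nonzero and not antiparallel, so it does not meet itself. We glue three pieces, regarded as separate sheets.

1. Take the region between $Z$ and $-Z$, modulo $\ell\to\pm\ell+2\pi k$. This is a disc bounded by two edges. It has cone points of angle $\pi$ at $\ell=\pi$ and $\ell=0$, which we label $r_1$ and $r_2$.
2. To the edge $2\beta$ attach the parallelogram with sides $2\beta$ and $i\gamma$. By (21) it lies on the outer side of that edge. Identify its two sides $i\gamma$ by translation, and fold the remaining side about its midpoint. The midpoint and the identified endpoints become cone points of angle $\pi$, labelled $r_3$ and $r_4$.
3. To the other edge attach the outer half-plane bounded by the line of that edge. Glue the two free rays of its boundary, by translations, to the two halves of the boundary of an opposite half-plane.

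The result is a sphere with one puncture, at which $d\ell^2$ has a pole of order four. All vertices of $Z$ become one point. The three pieces contribute angles $2\pi$, $\pi$ and $3\pi$ there, giving $6\pi$.

Choose a complex coordinate $r$ that vanishes at this point and is infinite at the puncture. Then $d\ell$ has the form (22), and $\ell$ takes the values (18) along four arcs. The points $r_i$ depend continuously on $(\sigma,\beta,\gamma)$, since nearby surfaces are related by piecewise affine maps with dilatation close to one.

**Identification with the orbit.** Begin with real parameters $\sigma,\gamma>0$ and $0<\beta<\pi$. The reflection $\ell\to-\bar\ell$ is then a symmetry of the glued surface. Its fixed curve passes through $0,r_4,r_3,r_2,r_1,\infty$ in this order. After rescaling $r$, that curve is the real axis and $0<r_4<r_3<r_2<r_1$.

Move these radii, keeping them real and ordered, to those of the geodesic with eccentricity $|e|$. Then move along the circle from $|e|$ to $e$. The gluing conditions hold on the first part of this path by the remark after (18). They hold on the second part by (21) and $h>0$.

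We now have two continuous paths of differentials: the given one, and the one glued from its periods. They start together and have equal periods. Since periods are local coordinates, the two paths coincide throughout.

The first piece contains the strip $|\operatorname{Im}\ell|<h(e)$. On this strip, $r$ is therefore an even, $2\pi$-periodic, holomorphic solution of (10) with $r(0)=r_2$. It omits the values $0$ and $r_3$, and it tends to zero at the lower of the vertices $\ell_\pm$. By (22), $d(r^3)/d\ell$ is bounded while $|r|\le p$. Near that vertex we thus have

$$|r|^3\le \text{const}\cdot|\ell-\ell_\pm|,\tag{23}$$

uniformly as long as $|e|$ stays away from $e_b$.

**Uncharged and extremal black holes.** Approximate these by charged non-extremal ones. By the Appendix, $K$ converges locally uniformly. The functions $r/r_3$ omit $0$, $1$ and $\infty$, so Montel's theorem gives a subsequence converging on the limiting strip. The limit has $r(0)=r_2$, and by Hurwitz's theorem it is finite and nonzero. It solves the limiting equation and inherits (23).

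### 5.3 The radius of convergence

Differentiating (10) gives a second-order equation that is singular only at $r=0$. Its coefficients and the initial data $r(0)=p/(1+e)$, $r'(0)=0$ are holomorphic in $e$.

For $|e|<e_*$ we have shown that the solution is regular for all real $\ell$. It is therefore holomorphic in $e$ and jointly continuous. Cauchy's inequality gives $e_L\ge e_*$.

Suppose that $e_L>e_*$. Since $\rho_k$ has degree at most $k$, Bernstein's inequality gives $\max|\rho_k'|\le k\max|\rho_k|$. Hence $dr/d\ell$ would be bounded for real $\ell$ and $|e|<e_*$. This fails in each of the three possible cases.

- If $e_*<e_b$, then $h(e)\to0$ at some point of the circle $|e|=e_*$. By (23), $r\to0$ at the real time $\operatorname{Re}\ell_\pm$. Equation (10) and $T\neq0$ give $|dr/d\ell|\to\infty$.
- If $e_*=e_b<1$, then $T\to\infty$ as $e\to e_b$, while $J(0)$ stays positive. By (10), $|dr/d\ell|\to\infty$ at $r=p$.
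- If $e_*=e_b=1$, then $r(\pi)-r(0)\to\infty$ as $e\to1$.

This proves (20).

The rates $\dot t$ and $\dot\varphi$ are rational in $r$, with poles only at $0$ and $r_\pm$. Any curve from the orbit at real $\ell$ to $r=0$ has length $\int|d\ell|\ge h(e)$, since a shorter curve would lift to the strip. Consequently the series for $t$ and $\varphi$ also converge in any disc $|e|<\epsilon\le e_L$ throughout which

$$h(e)>\int_0^{r_+}\Big|\frac{d\ell}{dr}\Big|\,dr.\tag{24}$$

## 6 Limiting cases

### 6.1 Weak fields

Let $p\to\infty$ with the black hole fixed. Equations (6) and (7) give $J(-1)=1+2\alpha/\sqrt m+O(m)$. Since $\langle s\rangle=n/J(-1)$ and $s_3s_4=q/J(-1)$,

$$\langle s\rangle=m-2\alpha\sqrt m+O(m^2),\qquad
\langle s^2\rangle=\tfrac32\langle s\rangle^2-\tfrac12s_3s_4=\tfrac12(3m^2-q)+O(m^{5/2}).$$

Uniformly for $|e|\le3/4$, equation (19) becomes

$$\ln\frac K{K_0}=-\eta^3\zeta+O(m^2),\qquad \zeta=m-2\alpha\sqrt m+\tfrac12(3m^2-q)\ln\frac1m.$$

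We have $e\,d\ln K_0/de=\eta$. On a circle $|e|=\epsilon$, the angular derivative of $\ln|K_0|$ is therefore $-\operatorname{Im}\eta$. Its maxima are non-degenerate and lie at $e=\pm i\epsilon$. For $\epsilon$ near $e_K$ it follows that

$$\max_{|e|=\epsilon}\ln|K|=\ln|K_0(i\epsilon)|-(1+\epsilon^2)^{3/2}\zeta+O(m^2).$$

The first term vanishes at $e_K$ with slope $\sqrt{1+e_K^2}/e_K$. Hence

$$e_L=e_K+e_K(1+e_K^2)\Big[\frac Mp-\frac{2a\sqrt M}{p^{3/2}}+\frac{3M^2-Q^2}{2p^2}\ln\frac pM\Big]+O\Big(\frac{M^2}{p^2}\Big),\tag{25}$$

where $e_K(1+e_K^2)\simeq0.954$. The mass raises the limit, while co-rotation and charge lower it. The logarithm shows that $e_L$ has no expansion in powers of $p^{-1/2}$.

For $|Q|<M$, the right-hand side of (24) is $O(m^2)$. Schwarz's lemma gives $h(e)\ge\ln(e_L/|e|)$. Thus (25) also gives the radius for the whole world line $(t,r,\varphi)$.

### 6.2 Near the innermost stable circular orbit

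Fix a non-extremal black hole and let $p$ decrease to the innermost stable radius, where $A_0=0$. By (8), this radius lies outside the horizon. Then $e_b\to0$, while $y_+$ and $y_4$ stay away from zero. Since $y_3$ is analytic in $e^2$,

$$y_3\mp e=(e_b\mp e)\,[1+O(e_b)]\qquad(|e|<e_b).$$

Both $C$ and $T-B$ remain bounded, the latter by (15) and (16). Equation (18) therefore gives

$$\ell_\pm\mp\pi=\frac\pi T\,[\,iT'+O(1)\,],\qquad T'=\int_e^{y_3}\frac{f\,dy}{\sqrt J}.$$

By symmetry we may take $\vartheta=\arg e\in[0,\pi/2]$. Up to a positive constant and factors $1+o(1)$ in the integrands, $T$ is an average of $(y_3-y)^{-1/2}$ over $[-e,e]$. Likewise, $T'$ is an average of $(y+e)^{-1/2}$ over $[e,y_3]$. Hence, up to $o(1)$,

$$-\frac\vartheta4\le\arg T\le\frac{\pi-\vartheta}4,\qquad-\frac\vartheta2\le\arg T'\le0.$$

Thus $|\arg(T'/T)|\le3\pi/8+o(1)$, and $|T'|\ge\text{const}\cdot e_b^{-1/2}$. It follows that $h(e)\ge\text{const}\cdot e_b^{-1/2}/|T|$ on the whole disc, whereas the right-hand side of (24) is $O(1/|T|)$.

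Therefore **$e_L=e_b$ on an interval of radii above the innermost stable orbit.** There the series for $t$, $r$ and $\varphi$ converge for every bound orbit of the family, however close it is to the separatrix.

### 6.3 Bound orbits for which the series diverges

Suppose that the family reaches $e=1$ with $y_3>1$, as it does for $p>8M$ in the Schwarzschild field. As $e\to1$, equation (16) gives $\ell_+=\eta^3[c_1+o(1)]$ with $c_1\ne0$. Inside the unit disc, $\arg\eta^3$ then sweeps an interval of length $3\pi/2$. So $\operatorname{Im}\ell_+$ takes negative values, and $e_L<1$.

The limit can also lie below both Laplace's value and the separatrix. Take the co-rotating orbits with

$$a^2=\tfrac25M^2,\qquad Q^2=\tfrac35M^2,\qquad p=\tfrac32M.$$

Here $J=q(y-\tfrac12)^2$ for every $e$. Hence $e_b=1/2$, $s=2/3$ and $b=2$, and (16) is elementary. As $e\to1/2$,

$$\ell_+-\pi\sim\sqrt{3(1-4e^2)}\,\big[i\ln(2+\sqrt3)-\pi\big].$$

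Within the disc, the argument of the square root comes arbitrarily close to $\pi/4$. Since $\ln(2+\sqrt3)<\pi$, the imaginary part then becomes negative. Thus $e_L<e_b<e_K$.

## 7 Conclusions

We have determined the range of the geodesic deviation method for neutral equatorial orbits of all Kerr–Newman black holes, including the Schwarzschild, Reissner–Nordström, Kerr and extremal cases. The series for the precession, frequency and constants of motion converge along the whole bound family. The series for the radial motion has the exact radius (20), which by (3) also fixes the exponential growth rate of the high-order deviations.

The value of $e_L$ refers to expansion at fixed semi-latus rectum with proper time as the clock. Other choices define other series. For $t$ and $\varphi$ we have the sufficient condition (24) and its consequences in sections 6.1 and 6.2. We have not decided whether the horizon singularities of these coordinates reduce their radius at intermediate $p$. Inclined orbits and charged particles are natural extensions.

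## Appendix

We prove (11), (21) and the holomorphy of (19). Until the last paragraph, $Q\ne0$ and $a^2+Q^2<M^2$.

### A.1 The inner roots

Write $J=q[(y-y_0)^2-\delta^2]$, so that $y_0=m/q-2$ and $y_{3,4}=y_0\mp\delta$. Write also $y_\pm=\bar y\mp\hat y$, where $\bar y=m/(\alpha^2+q)-1$ and $\hat y>0$. Define

$$S_\pm=\sqrt{y_\pm^2-z},\qquad\Sigma=\frac{S_-+S_+}2,\qquad\Theta=\frac{S_--S_+}2=\frac{\bar y\hat y}\Sigma,$$

$$\kappa=\frac{\sqrt{1+y_0}}{\bar y},\qquad j=\frac{\alpha(1+\bar y)}{\sqrt q\,\bar y},\qquad\mu=\kappa-j,\qquad\nu=\kappa+j.$$

Direct substitution gives

$$j^2\bar y^2=(1+\bar y)(1+y_0-\bar y),\qquad\mu\nu\bar y=\bar y-y_0.\tag{A1}$$

From (7),

$$H-\alpha(1+y_\pm)^2=\sqrt q\,S_\pm W_\pm,\qquad W_\pm=\kappa S_\mp-jS_\pm=\mu\Sigma\pm\nu\Theta.$$

Evaluating (4) and (5) at the horizons gives $\delta^2=(y_\pm-y_0)^2+W_\pm^2$. For real $z<y_+^2$ this proves $y_3\le y_+\le y_-\le y_4$. It also gives

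$$\frac{dy_3}{dz}=\frac{W_+W_-}{2\delta S_+S_-},\qquad W_\pm^2=(y_\pm-y_3)(y_4-y_\pm)\le2\delta\,(y_\pm-y_3).\tag{A2}$$

Averaging the two expressions for $\delta^2$, with $c_0=(\bar y-y_0)^2+\hat y^2$, we find

$$\delta^2=c_0+\mu^2\Sigma^2+\nu^2\Theta^2=\text{const}-\mu^2z+4\kappa j\,\Theta^2.\tag{A3}$$

### A.2 Their position for complex eccentricity

By symmetry it suffices to take $e=\epsilon\exp(i\theta/2)$ with $0<\epsilon<e_b$ and $0<\theta\le\pi$. The case $\theta=0$ is a real bound orbit. We use the elementary bound

$$-\tfrac12(\pi-\arg x)\le\arg(1-x)\le0\qquad(|x|<1,\ 0\le\arg x\le\pi).\tag{A4}$$

It shows that $\psi=-\arg\Sigma=\arg\Theta$ lies in $[0,(\pi-\theta)/4]$. By (A3), $\delta\neq0$ and $|\arg\delta|\le\psi$.

Since $\Sigma(\epsilon^2)\le|\Sigma(z)|\le\Sigma(-\epsilon^2)$, there is a real $z_*\in[-\epsilon^2,\epsilon^2]$ with $\Sigma(z_*)=|\Sigma(z)|$. In this Appendix a star denotes evaluation at $z_*$. By (A3), $|\delta|\le\delta_*$, and hence

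$$\operatorname{Re}y_3\ge y_3(z_*).\tag{A5}$$

**First estimate.** In all cases,

$$\operatorname{Re}y_3>\frac\epsilon2,\qquad\operatorname{Im}y_3\le\frac\epsilon4\sin\theta.\tag{A6}$$

Since $y_3(\epsilon^2)>\epsilon$, it is enough by (A5) to prove two bounds: $dy_3/dz\le1/(4\epsilon)$ on $[-\epsilon^2,\epsilon^2]$, and $\operatorname{Im}y_3\le\operatorname{Im}z/(4\epsilon)$.

Let $a\le0$. From (8) and $\alpha^2+q\le m^2$,

$$m(1-m)^2\ge mD(1)>4n^2\ge4m^2(1-m)^2.$$

Thus $p>4M$; this step holds for all black holes. It follows that $y_+y_-=1+p(p-2M)/(a^2+Q^2)>9$.

The non-constant Taylor coefficients of $\Sigma$ are negative, so those of $\Theta$ are positive. By (A3) with $j\le0$, those of $y_3=y_0-\delta$ are non-negative. Using (A2) at $z=\epsilon^2$, we obtain on the whole disc $|z|\le\epsilon^2$

$$\Big|\frac{dy_3}{dz}\Big|\le\frac1{\sqrt{(y_++\epsilon)(y_-+\epsilon)}}\le\frac1{3+\epsilon}\le\frac1{4\epsilon}.$$

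Both bounds follow.

Let $a>0$. Then (A1) gives

$$\nu^2\bar y^2\ge(1+y_0)+(1+\bar y)(1+y_0-\bar y)\ge2|\bar y-y_0|.$$

For $y_0\ge\bar y$, each term of the sum exceeds $y_0-\bar y$. For $y_0<\bar y$, we use $\bar y-y_0\le1$, from (A1), and $\bar y-y_0\le\delta(0)<y_0$.

Since $\operatorname{Re}\delta\ge|\bar y-y_0|=|\mu|\nu\bar y$, it follows that $\mu^2/(2\operatorname{Re}\delta)\le1/4$. By (A3), $-\operatorname{Im}\delta^2\le\mu^2\operatorname{Im}z$, and $-d\delta^2/dz\le\mu^2$ on the real axis. Both bounds follow again.

**Second estimate.** Put $v=|\operatorname{Im}y_3|/\epsilon$. If $\operatorname{Im}y_3<0$, then

$$\operatorname{Re}y_3>\epsilon,\qquad v\le\frac{\sin\theta}{2(1+\sqrt{1-\cos\theta})}.\tag{A7}$$

To see this, let $U=\nu^2\Theta_*^2$ and $V=\mu^2\Sigma_*^2$. Then $\operatorname{Im}\delta^2=(U-V)\sin2\psi>0$, so $(W_+W_-)_*=V-U<0$. On the real axis $\Theta$ increases and $\Sigma$ decreases. By (A2), $y_3$ therefore decreases on $[z_*,\epsilon^2]$. Hence $y_3(z_*)>\epsilon$, and (A5) gives the first inequality.

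For the second, rewrite (A3) as

$$\delta^2=\Big(\delta_*\cos\psi+i\,\frac{U-V}{\delta_*}\sin\psi\Big)^2+\frac{c_0^2-4UV}{\delta_*^2}\sin^2\psi.$$

The last term is non-negative, because $\sqrt{UV}=|\bar y-y_0|\hat y\le c_0/2$. Adding a non-negative number cannot increase the modulus of the imaginary part of a square root. So, by (A2),

$$\operatorname{Im}\delta\le\frac{U-V}{\delta_*}\sin\psi\le2\sqrt{(y_+-\epsilon)(y_--\epsilon)}\,\tan\psi,\qquad
\tan\psi=\frac{\epsilon^2\sin\theta}{2\operatorname{Re}S_+\operatorname{Re}S_-}.$$

Finally,

$$(\operatorname{Re}S_\pm)^2\ge y_\pm^2-\epsilon^2\cos\theta\ge2\epsilon\,(1+\sqrt{1-\cos\theta})(y_\pm-\epsilon),$$

which proves (A7).

**Consequences.** If $\operatorname{Im}y_3<0$, both roots lie in the half-plane $\operatorname{Re}y>\epsilon$. Otherwise they lie in the region

$$\operatorname{Re}y>\frac\epsilon2,\qquad|\tan\arg(1+y)|\le\frac{\epsilon\sin\theta}{4+2\epsilon}.$$

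Neither region meets $[-e,e]$; for the second this follows from $\tan(\theta/2)\ge\frac12\sin\theta$. This proves the statements about $J$ in (11).

Both regions are convex in $y$ and in $s=1/(1+y)$. The contour from $y_3$ to $y_4$ may therefore be taken straight in either variable. Along it, $b=1/y$ has positive real part and $1-b^2e^2\notin(-\infty,0]$. The averages in (15) and (19) are thus holomorphic with principal branches.

### A.3 Phases of the periods

We write (17) as

$$\sqrt q\,B=\int_0^\pi f(y_0+\delta\cos\xi)\,d\xi,\qquad\sqrt q\,C=\int_0^\infty\frac{f(y_4+\xi)\,d\xi}{\sqrt{\xi(\xi+2\delta)}}.$$

Let $X=\operatorname{Re}y/\epsilon$. On both contours, $|\operatorname{Im}y|\le v\epsilon$ and $|\arg(1+y)|\le v/(1+X)$. Where $X>1$, we also have $|\arg y|\le v\le\frac12\sin\theta$. There (A4) applies to $z/y^2$ and gives

$$-\arg y-2\arg(1+y)\le\arg f\le\frac{\pi-\theta}4-\frac12\arg y-2\arg(1+y).\tag{A8}$$

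**Case $\operatorname{Im}y_3\ge0$.** Here $v\le\frac14\sin\theta$. From $y_0$ onwards, $X>1$ and $\operatorname{Im}y\le0$, so

$$0\le\arg f\le\tfrac14(\pi-\theta)+\tfrac32v.$$

Including the factor $(\xi+2\delta)^{-1/2}$, we obtain

$$0\le\arg C\le\tfrac38(\pi-\theta)+\tfrac32v\le\tfrac{3\pi}8.$$

On $[y_3,y_0]$ we have $\arg(y-e)\in(-\pi,0)$, $\arg(y+e)\in[0,\pi/2)$ and $\arg(1+y)\in[0,\frac16]$. Hence $\arg f<\pi/2$. Moreover, $\arg(y^2-z)$ can be positive only for $X>2$, and then

$$\tfrac12\arg(y^2-z)\le\frac{X-2}{4(X^2-1)}\le\frac1{24}.$$

So $\arg f\ge-\frac13-\frac1{24}>-\pi/8$. Therefore

$$-\frac\pi8<\arg B<\frac\pi2,\qquad|\arg C-\arg B|<\frac\pi2.\tag{A9}$$

**Case $\operatorname{Im}y_3<0$.** Now $X>1$ everywhere. Where $\operatorname{Im}y\ge0$, the bound $v\le\frac12\sin\theta$ gives

$$\operatorname{Re}(y^2-z)\ge\epsilon^2(X^2-1),\qquad\operatorname{Im}(y^2-z)\le2v\epsilon^2(X-1).$$

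Hence $\arg f\ge-3v/(1+X)$ there. On the contour of $C$ we have $X>1+2v$, because $\operatorname{Re}\delta\ge\operatorname{Im}\delta$. Together with (A8), this yields

$$-\frac{3v}2\le\arg B\le\frac{\pi-\theta}4+\frac{3v}2,\qquad
-\frac{\pi-\theta}8-\frac{3v}{2(1+v)}\le\arg C\le\frac{\pi-\theta}4.$$

Thus (A9) holds provided that

$$4v<\frac\pi3,\qquad4v+\frac{4v}{1+v}-\theta<\frac\pi3.\tag{A10}$$

By (A7),

$$\frac1v\ge\frac2{\sin\theta}+\frac{\sqrt2}{\cos(\theta/2)}\ge1+\cot\frac\theta2+2\tan\frac\theta2\ge1+2\sqrt2.$$

So $v\le v_0=1/(1+2\sqrt2)$, and $4v_0<1.045<\pi/3$. The first inequality in this chain also gives $\theta\ge2v/(1-\sqrt2v)$. The function

$$4v+\frac{4v}{1+v}-\frac{2v}{1-\sqrt2v}$$

increases on $[0,v_0]$, since its derivative exceeds $4+2.5-5.1$. At $v_0$ its last two terms cancel, leaving $4v_0$. This proves (A10), and hence (A9).

### A.4 Completion of the proof

Equation (A9) gives $\operatorname{Re}(\gamma/\beta)>0$. From (15) and (16),

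$$T-B=\frac{\pi\,(\eta^{-2}+\langle s\rangle)}{\eta\sqrt{J(-1)}},\qquad J(-1)=q(1+y_3)(1+y_4).$$

The arguments of $1+y_3$ and $1+y_4$ have opposite signs and modulus at most $1/6$. Also $0\le\arg\eta^{-1}<\pi/4$. Hence

$$-\frac14\le\arg(T-B)\le\frac{3\pi}4+\frac1{12}.$$

By (A9), the nonzero numbers $B$ and $T-B$ differ in argument by less than $\pi$. This proves $T\ne0$ and the first condition in (21). Finally, $mY=J(-1)+n(1-z)$ has positive real part, so $Y\ne0$.

For an uncharged or extremal black hole, fix $\epsilon<e_b$ and approximate it by charged non-extremal ones. By continuity of $y_3$, their values of $e_b$ eventually exceed $\epsilon$. The ordering of the real roots and the bounds of A.2 pass to the limit. The bounds on $\operatorname{Re}y_3$ remain strict, because they hold with the margin $y_3(\epsilon^2)-\epsilon>0$. The averages in (15) and (19) therefore converge locally uniformly, their integrands being continuous at $s=0$. None of the functions $J(e\cos\chi)$, $J(-1)$, $Y$ and $T$ vanishes at $e=0$, so Hurwitz's theorem extends (11) to the limit.
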